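# One two-component string link determines the Drinfeld associator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Grothendieck–Teichmüller group acts faithfully on proalgebraic 2-component string links, which solves a problem of Furusho. For any two Drinfeld associators we find the exact degree in which their Kontsevich invariants of 2-component string links first differ. The invariant of a single string link already determines the associator, provided its Gassner determinant is not that of a pure braid. One such link has three crossings. The main algebraic tool is a computation of centralizers of special derivations in two variables.

## 1. Introduction

Let $K$ be a field of characteristic $0$. An *associator* means a horizontal (Drinfeld) associator with coupling constant $1$. A *string link* has two components unless stated otherwise. We write $Z_\Phi(T)$ for the Kontsevich invariant of $T$ defined by the associator $\Phi$.

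### Previous results

Furusho [Fu] showed that $GT_1(K)$ acts faithfully on proalgebraic $n$-component string links for $n\ge3$, and trivially for $n=1$. He asked whether the action is faithful for $n=2$. Equivalently, does $Z_\Phi$ on 2-component string links determine $\Phi$?

The best results I know are those of Kodani and Nozaki [KN, Proposition 1.1, Theorems 1.2 and 1.5].

* Through degree $6$, $Z_\Phi(T)$ is independent of $\Phi$.
* There are string links $T_n$ ($n\ge2$) such that for every $\Phi$ there is *some* $\Phi'$ for which $Z_\Phi(T_n)$ and $Z_{\Phi'}(T_n)$ first differ in degree $2n+4\ge8$.
* Hence the action of $GT_1(K)$ is non-trivial.

Their $\Phi'$ differs from $\Phi$ in degree $3$. They do not treat associators that agree in degree $3$, and they leave faithfulness open.

### New results

**Theorem A.** *Let $\Phi\neq\Phi'$ be any two associators, and let $d$ be the lowest degree in which they differ. Then $d\geq3$. Put $N=7$ if $d=3$, and $N=d+3$ if $d>3$.*

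1. *$Z_\Phi(T)$ and $Z_{\Phi'}(T)$ agree in degrees $<N$ for every $T$, and differ in degree $N$ for some $T$.*
2. *For every $n\ge2$, $Z_\Phi(T_n)$ and $Z_{\Phi'}(T_n)$ first differ in degree exactly $d+2n+1$.*

*In particular, $GT(K)$ acts faithfully on proalgebraic 2-component string links.*

Call $T$ *separating* if $\Phi\mapsto Z_\Phi(T)$ is injective over every $K$. Equivalently, $T$ has trivial stabilizer in $GT_1(K)$ for every $K$. Let $\gamma_T\in\mathbb Q(s,t)$ be the determinant of the Gassner matrix of $T$. For a pure braid it is a power of $st$. Let $\sigma$ be the half twist on two strands.

**Theorem B.**

1. *If $\gamma_T$ is not a power of $st$, then $T$ is separating.*
2. *If $T$ and $\sigma T\sigma^{-1}$ have different Milnor invariants, then $T$ is separating.*
3. *If the Milnor invariants of $T$ are not those of a pure braid, then its stabilizer in $GT_1$ has dimension at most $1$.*

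Part 1 applies to every $T$ with linking number $0$ and Milnor invariant $\mu(1122)\ne0$, such as the Whitehead string link. It also applies to the three-crossing string link obtained by closing the third strand of $\sigma_2\sigma_1^{-1}\sigma_2$. I do not know whether dimension $1$ ever occurs in part 3.

**Corollary C.** *If $T$ is separating, each coefficient of $\Phi$ is a universal polynomial over $\mathbb Q$ in the coefficients of $Z_\Phi(T)$. In particular, the coefficients of $Z_{\Phi_{KZ}}(T)$ generate the same $\mathbb Q$-algebra as all the normalized multiple zeta values $\zeta(k_1,\dots,k_r)/(2\pi i)^{k_1+\dots+k_r}$.*

These results rest on the following theorem about the necklace bracket on series of cyclic words $|w|$, recalled in §2.1. Let $L_x$ be the derivation $x\mapsto1$, $y\mapsto0$, and define $L_y$ symmetrically. Call a series of cyclic words *translation invariant* if it has no constant term and is killed by $L_x$ and $L_y$. Let $\mathrm{Cas}$ be the closed span of all $|x^n|$, $|y^n|$ and $|(x+y)^n|$.

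**Theorem D.** *The centralizer of a non-zero translation invariant series $F$ is $KF\oplus\mathrm{Cas}$. Two commuting translation invariant series are linearly dependent.*

The space $\mathrm{Cas}$ was known to be the center of the whole necklace Lie algebra; see [AKKN, Theorem 4.1].

Theorem A cannot be extended to all non-horizontal associators, by [KN, Proposition 1.6]. We use no structure theorem for $GT_1$, such as the Deligne–Drinfeld freeness statement.

**Sources of ideas.** Twistors come from [Dr, LM], and their relation to special derivations from [AT]. Testing them on tree diagrams is the method of [KN]. Non-commutativity of two-strand diagrams in degree $7$ is due to Duzhin and Karev [DK]; see also [MY]. Section 3 borrows zero-curvature equations and the Manakov–Mishchenko–Fomenko commuting family from integrable systems. Section 6 adapts the $K_2$ argument of [CCGLS].

**Conventions.** We use framed string links with both strands oriented downwards. Reversing a strand changes $Z_\Phi(T)$ by a fixed linear isomorphism. Changing the framing changes $\log Z_\Phi(T)$ by central terms of degree $1$, and the framing independence relation kills no primitive element of degree $\geq2$. So the results also hold for the other orientations and for unframed links.

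## 2. Trees, wheels and twistors

### 2.1. Cyclic words

Let $\mathcal C_n$ be the quotient of $K\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ by the closed span of commutators. Write $|w|$ for the class of $w$, and put $x=x_1$, $y=x_2$. The cyclic derivatives are
$$\partial_i|w|=\sum_{w=px_iq}qp .$$
They satisfy $\sum_i[x_i,\partial_iF]=0$, and $DF=\sum_i|D(x_i)\,\partial_iF|$ for every derivation $D$. Define the special derivation $u_F$ and the necklace bracket by
$$u_F(x_i)=[x_i,\partial_iF],\qquad \{F,G\}=u_F(G)=\sum_i\big|x_i[\partial_iF,\partial_iG]\big| .$$

### 2.2. Jacobi diagrams

For the standard facts here see [BN, HM]. Let $\mathcal A(n)$ be the completed algebra of Jacobi diagrams on $n$ strands. It is the completed enveloping algebra of the Lie algebra $\mathcal P(n)$ spanned by connected diagrams, and $\log Z_\Phi(T)\in\mathcal P(2)$.

Let $\mathcal P^r$ be spanned by the connected diagrams with first Betti number at least $r$. By STU, exchanging two adjacent legs of a connected diagram changes it by a connected diagram with one more loop. So the PBW isomorphism identifies $\mathcal P^r/\mathcal P^{r+1}$ with the space of connected $r$-loop graphs with legs coloured by the $x_i$, modulo AS and IHX. Again by STU, $[D,D']$ is a sum over pairs consisting of a leg of $D$ and a leg of $D'$ on the same strand. In each term the two legs are merged at a new trivalent vertex.

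Rooting a tree $D$ at a leg $v$ of colour $x_i$ gives a Lie monomial $a_v$. Put $\tau D=|x_ia_v|$. This is independent of $v$, because $|a[b,c]|=|[a,b]c|$. It follows that $\partial_i\tau D$ is the sum of the $a_v$ over the legs of colour $x_i$. Put $\tau=0$ on $\mathcal P^1$. With the appropriate convention for reading vertex orientations, the description of the commutator shows that
$$\tau:\mathcal P(n)\to\mathcal C_n$$
is a Lie homomorphism. It turns doubling of a strand into substitution of a sum of two variables.

A tree of degree $m$ gives words with $m+1$ letters. For $m\ge2$ it has the form $|a[b,c]|$ with $a,b,c$ Lie monomials. Since $L_x$ and $L_y$ send Lie monomials to scalars, **trees of degree $\ge2$ are translation invariant**. With two colours, trees of degree $2$ vanish, and those of degree $3$ give multiples of
$$J=|xxyy|-|xyxy|.$$

A connected one-loop graph is a cycle with rooted trees $a_1,\dots,a_r$ attached, all drawn on one side. Send it to $|a_1\cdots a_r|+(-1)^r|a_r\cdots a_1|$. This respects AS and IHX, so it defines a linear map $\varpi:\mathcal P^1(2)\to\mathcal C_2$ that vanishes on $\mathcal P^2$. The description of the commutator gives
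$$\varpi[D,\omega]=\{\tau D,\varpi\omega\}\qquad(D\in\mathcal P(2),\ \omega\in\mathcal P^1(2)).\tag{1}$$

### 2.3. Twistors

Put $\delta f=f^{2,3}+f^{1,23}-f^{12,3}-f^{1,2}$ for $f\in\mathcal A(2)$. We use two results of Le and Murakami, valid also for non-horizontal associators.

* Let $F\in\mathcal A(2)$ be symmetric, with $\varepsilon_1F=\varepsilon_2F=1$. Then the twist $\Phi'=F^{2,3}F^{1,23}\Phi\,(F^{1,2}F^{12,3})^{-1}$ is an associator, and $Z_{\Phi'}(T)=FZ_\Phi(T)F^{-1}$ [LM, Theorem 7].
* If two associators agree below degree $m$, their difference in degree $m$ is $\delta f$ for a symmetric $f$ of degree $m$ with $\varepsilon_1f=\varepsilon_2f=0$ [LM, proof of Theorem 8].

**Lemma 1.** *Let $\Phi\ne\Phi'$ first differ in degree $d$. Then $\Phi'$ is the twist of $\Phi$ by $e^\ell$ for a symmetric $\ell=\ell_d+\ell_{d+1}+\cdots\in\mathcal P(2)$. The element $\tau\ell_d$ is non-zero and linearly determines $(\Phi'-\Phi)_d$. Moreover $d\ge3$.*

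*Proof.* The lowest term of the difference of two group-like associators is primitive. The four maps in $\delta$ are induced by Lie homomorphisms, so $\delta$ commutes with the PBW projection onto primitives. We may therefore take $f$ primitive in the second result above. Twisting by $e^f$ removes the lowest difference and preserves group-likeness. Iterating and passing to the limit gives $\ell$.

We have $\delta\ell_d=(\Phi'-\Phi)_d=\psi(t_{12},t_{23})$ for a non-zero Lie polynomial $\psi$. By induction on Lie monomials, the part of $\tau\psi(t_{12},t_{23})$ that is linear in $x_2$ equals $|x_2\,\psi(x_1,x_3)|$. This determines $\psi$, and it is computed linearly from $\tau\ell_d$. In particular $\tau\ell_d\neq0$. Associators have no linear term, and $\tau$ vanishes on $\mathcal P(2)$ in degree $2$, so $d\ge3$. ∎

From now on write
$$H=\tau\ell,\qquad H_d=\tau\ell_d,\qquad z=\log Z_\Phi(T).$$
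The series $H$ is non-zero, translation invariant, and symmetric in $x,y$. Since $\log Z_{\Phi'}(T)=e^{\operatorname{ad}\ell}z$,
$$Z_{\Phi'}(T)-Z_\Phi(T)\ \text{ and }\ [\ell,z]\ \text{ have the same lowest term.}\tag{2}$$
In particular, one vanishes if and only if the other does.

## 3. Proof of Theorem D

### 3.1. A zero-curvature equation

We first study one half of the bracket, $\{F,G\}_y=|y[\partial_yF,\partial_yG]|$.

The elements $e_a=yx^a$ ($a\ge0$) generate a free algebra $E$. Cyclic words containing $y$ are the same as non-empty cyclic words in the $e_a$. We call the $y$-degree the *length* and the $x$-degree the *weight*. In §§3.1–3.2, all elements are polynomials.

Let $\nabla_a$ be the cyclic derivative with respect to $e_a$. The *order* of $F\ne0$ is the largest $k$ such that $e_k$ occurs in $F$. In characteristic $0$, a letter $e_a$ occurs in $F$ if and only if $\nabla_aF\ne0$. The derivation $L=L_x$ sends $e_a$ to $ae_{a-1}$, so
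$$\nabla_a(LF)=L(\nabla_aF)+(a+1)\nabla_{a+1}F.\tag{3}$$

Put $A_a=\nabla_aF$ and $B_b=\nabla_bG$. Define a derivation of $E$ by $D_F(e_b)=\sum_a[e_{a+b},A_a]$. Note that $D_F(e_0)=0$. From $\partial_yF=\sum x^aA_a$ and $\sum e_aA_a=\sum A_ae_a$ we obtain
$$-\{F,G\}_y=\sum_{a,b}\big|e_{a+b}[A_a,B_b]\big|=D_F(G).$$
In §§3.1–3.2, "$F$ and $G$ commute" means that this expression vanishes. The operator $L$ is a derivation of $\{\ ,\ \}_y$, because it kills $y$ and commutes with $\partial_y$.

**Lemma 2.** *Put $A(\lambda)=\sum A_a\lambda^a$ and $B(\lambda)=\sum B_b\lambda^b$, with $\lambda$ central. If $F$ and $G$ commute, then*
$$D_FB(\lambda)-D_GA(\lambda)+[A(\lambda),B(\lambda)]=0.\tag{4}$$
*If moreover their orders are $k,l\ge1$, then $[A_k,B_l]=0$.*

*Proof.* Let $V$ be the derivation that sends $e_c$ to a new letter $v$ and kills the other generators. Then
$$V(D_FG)=\sum_{a+b=c}\big|v[A_a,B_b]\big|+\sum_b|D_F(e_b)\,VB_b|-\sum_a|D_G(e_a)\,VA_a|.$$
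The middle sum equals $|v\,D_FB_c|$. Indeed, both are obtained from $G$ by applying $D_F$ to one letter and $V$ to a letter in a different position, in all possible ways. Likewise the last sum equals $|v\,D_GA_c|$. This gives the coefficient of $\lambda^c$ in (4). The last assertion is the coefficient of $\lambda^{k+l}$. ∎

We use Bergman's theorem [Be]: the centralizer of a non-scalar element of a free associative algebra is a polynomial ring $K[w]$. Since it is commutative, it is also the centralizer of each of its non-scalar elements. For a bihomogeneous element the centralizer is bigraded, so $w$ can be chosen bihomogeneous.

Call a linear combination of cyclic words *admissible* if it is non-zero and bihomogeneous, of weight $\ge1$ and length $\ge2$. Let $S_{p,q}$ be the sum of the classes of all words in $x,y$ of weight $p$ and length $q$.

**Lemma 3.** *An admissible element that commutes with an admissible $S_{p,q}$ is a multiple of some $S_{p',q'}$.*

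*Proof.* For scalars $\alpha\ne\beta$, the letter $y$ is a linear combination of $y+\alpha x$ and $y+\beta x$. Hence $|y[(y+\alpha x)^m,(y+\beta x)^n]|=0$. Extracting coefficients shows that all the $S_{p,q}$ commute.

The element $S_{p,q}$ has order $p$, and $\nabla_pS_{p,q}$ is a non-zero multiple of $e_0^{q-1}$. Suppose an admissible $G$, of weight $p'$, length $q'$ and order $m$, commutes with it. By Lemma 2, $\nabla_mG\in K[e_0]$. So $m=p'$, and $|e_{p'}e_0^{q'-1}|$ occurs in $G$. Now subtract the multiple of $S_{p',q'}$ that cancels this word. The same argument shows that the remainder is zero. ∎

### 3.2. The bihomogeneous case

**Proposition 4.** *Let $F$ be admissible of order $k\ge2$, with $LF=0$. Every admissible $G$ that commutes with $F$ is a multiple of $F$.*

*Proof.* Let $l\geq1$ be the order of $G$. Let $K[w]$ be the centralizer of $A_k$, with $w$ bihomogeneous. By Lemma 2 we may rescale $F$ and $G$ so that
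$$A_k=w^i,\qquad B_l=w^j,\qquad i,j\ge1.$$
Equation (3) gives $LA_k=0$ and
$$LA_{k-1}=-kw^i.\tag{5}$$
Applying $L$ to $[w,A_k]=0$ gives $Lw\in K[w]$. As $Lw$ has the length of $w$ and smaller weight, $Lw=0$.

Suppose for the moment that $l\ge k$. Then $k+l-1>l$, and the coefficient of $\lambda^{k+l-1}$ in (4) gives $[w^i,B_{l-1}]=[w^j,A_{k-1}]$. Put $\Sigma_n(v)=\sum_{r=0}^{n-1}w^rvw^{n-1-r}$, so that $[w^n,v]=[w,\Sigma_n(v)]$. Then $\Sigma_i(B_{l-1})-\Sigma_j(A_{k-1})$ lies in $K[w]$, and is therefore killed by $L$. By (5),
$$\Sigma_i(LB_{l-1})=-kj\,w^{i+j-1}\qquad\text{if }l\ge k.\tag{6}$$

We now show that $l\neq k$ is impossible. Suppose $l\ne k$. Rename $F,G$ as $P,Q$ in such a way that their orders satisfy $p<q$. Put $Q_a=\nabla_aQ$ and $Q(\lambda)=\sum Q_a\lambda^a$, and similarly for $P$. Multiplying (4) by $Q(\lambda)^{n-1}$ and passing to cyclic words gives
$$D_P\,|Q(\lambda)^n|=n\,|Q(\lambda)^{n-1}D_QP(\lambda)|.\tag{7}$$

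*Step 1: if $l\neq k$, then $w$ is a multiple of $e_0$.* The right side of (7) has degree less than $nq$ in $\lambda$. So $P$ commutes with $|Q_q^n|$ for all $n\geq1$.

Some $|Q_q^n|$ is non-zero. To see this, choose a word $e_{a_1}\cdots e_{a_m}$ occurring in $Q_q$. Substitute for $e_a$ the $m\times m$ matrix $\sum_{r:\,a_r=a}E_{r,r+1}$, with indices modulo $m$. Then $Q_q$ becomes a diagonal matrix whose first entry is the coefficient of the chosen word. Some positive power of this matrix has non-zero trace.

Thus $P$ commutes with a non-zero element $C=|w^{n'}|$. Suppose $w$ has positive weight. Then $C$ has some order $m'\ge1$, and Lemma 2 gives $0\ne\nabla_{m'}C\in K[w]$. The length of $\nabla_{m'}C$ is $n'\operatorname{length}(w)-1$, and it must be divisible by $\operatorname{length}(w)$. So $w$ has length $1$ and is a multiple of $e_{m'}$. This contradicts $Lw=0$.

Hence $w$ has weight $0$. It then commutes with $e_0$, so $e_0\in K[w]$. We may take $w=e_0$.

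*Step 2: $l\ne k$ is impossible.* Now $P_p$ and $Q_q$ are positive powers of $e_0$. Hence $D_QP_p=0$, and $D_QP(\lambda)$ has degree at most $p-1\le q-2$. Take $n=2$ in (7). The coefficient of $\lambda^{2q-1}$ shows that $P$ commutes with $|Q_qQ_{q-1}|$.

Write $Q_q=e_0^m$. Then $Q_{q-1}$ has length $m$ and weight $1$. If $\kappa$ is the sum of its coefficients, then
$$LQ_{q-1}=\kappa e_0^m,\qquad |Q_qQ_{q-1}|=\kappa\,|e_1e_0^{2m-1}|.$$
We have $\kappa\ne0$, by (5) if $Q=F$ and by (6) if $Q=G$. So $P$ commutes with $S_{1,2m}$. By Lemma 3, first $P$ and then $Q$ is a multiple of an admissible $S_{p',q'}$. But $LS_{p',q'}\ne0$, since all coefficients are positive. This contradicts $LF=0$.

We have shown that *every admissible element commuting with $F$ has order $k$*.

*Step 3: conclusion.* Now $l=k$. The element $LG$ commutes with $F$. If it is non-zero, it is admissible, since its weight is at least $k-1$. By (3), $\nabla_kLG=L(w^j)=0$, so its order would be less than $k$. Hence $LG=0$.

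Equation (3) now gives $LB_{k-1}=-kw^j$, and (6) gives $i=j$. So $F$ and $G$ have the same bidegree, and $\nabla_k(G-F)=0$. If $G-F$ were non-zero, it would be admissible of order less than $k$ and would commute with $F$. Hence $G=F$. ∎

### 3.3. The general case

Let $F'$ be a non-zero bihomogeneous translation invariant element. No non-constant word $|x^n|$ or $|x^ny|$ is killed by both $L_x$ and $L_y$. So $F'$ has $y$-degree at least $2$, and by symmetry $x$-degree at least $2$.

By (3), the least index of a letter occurring in $F'$ is $0$. Thus some cyclic word of $F'$ contains $yy$. By symmetry, some cyclic word contains $xx$. So $F'$ has order at least $2$, and Proposition 4 applies to it.

Order the bidegrees by total degree, and then by $y$-degree. Let $\operatorname{in}(G)$ be the first non-zero bihomogeneous component of a series $G$. One half of the necklace bracket lowers the $y$-degree by one, and the other lowers the $x$-degree by one. Hence $\{F,G\}=0$ implies $\{\operatorname{in}F,\operatorname{in}G\}_y=0$.

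The space $KF+\mathrm{Cas}$ centralizes $F$, because $u_F(x_i)=[x_i,\partial_iF]$ and $u_F(x+y)=0$. Conversely, let $\{F,G\}=0$. There is a unique element of $\mathrm{Cas}$ with the same coefficients as $G$ on all the words $|x^n|$, $|x^ny|$ and $|y^n|$. Subtract it from $G$. None of these words occurs in $F$. Next subtract a multiple of $F$, so that one chosen word of $\operatorname{in}F$ does not occur in $G$.

If the remainder were non-zero, its initial component would be admissible, would commute with $\operatorname{in}F$ for $\{\ ,\ \}_y$, and would not be a multiple of $\operatorname{in}F$. This contradicts Proposition 4.

If $G$ is translation invariant, the element of $\mathrm{Cas}$ that we subtracted is zero. This proves Theorem D. ∎

## 4. Proof of Theorem A

**Part 1.** Elements of $\mathcal A(2)$ of degree at most $2$ are central [KN, Corollary 4.2]. By (2), the two invariants agree below degree $d+3$. For $d=3$ they also agree in degree $6$, by [KN, Proposition 1.1].

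Suppose they agree through degree $N$ for all $T$. The elements $Z_\Phi(T)$ span $\mathcal A(2)$ modulo degrees $>N$, because every chord diagram is the leading term of the invariant of a singular string link. So conjugation by $e^\ell$ is the identity on this quotient. Thus $[\ell_d,\omega]=0$ for every $\omega$ of degree $N-d$.

If $d>3$, take $\omega$ with $\tau\omega=J$. Then $\{H_d,J\}=0$. This contradicts Theorem D, since $H_d$ and $J$ have different degrees.

If $d=3$, take the wheel $\omega$ with legs $x,x,y,y$, which has degree $4$. By (1), $\{J,|xxyy|\}=0$. Theorem D then puts $|xxyy|$ in the span of $J$, $|x^4|$, $|y^4|$ and $|(x+y)^4|$. Let the variables commute. Then $x^2y^2$ lies in the span of $x^4$, $y^4$ and $(x+y)^4$, which is false.

**Part 2.** The links of [KN] are chosen so that $Z_\Phi(T_n)=1+J_{2n+1}+(\text{higher terms})$. Here $J_{2n+1}$ is a tree of degree $2n+1$ with
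$$\tau J_{2n+1}=\pm|y\operatorname{ad}_x^{2n}y|.$$
The coefficient of $|x^{2n}y^2|$ is $\pm2$. For $n\ge2$ this element is not symmetric in $x,y$, so it is not a multiple of $H_d$. By Theorem D, $\tau[\ell_d,J_{2n+1}]\ne0$. Now apply (2).

**Faithfulness.** The groups $GT_1$ and $GRT_1$ act freely and transitively on associators, and the two actions commute [Dr]. Their actions on proalgebraic string links and on diagrams satisfy
$$Z_\Phi(f\cdot T)=Z_{\Phi\cdot f}(T),\qquad g\cdot Z_\Phi(T)=Z_{g\cdot\Phi}(T)\qquad(f\in GT_1,\ g\in GRT_1);\tag{8}$$
see [Fu] and [KN, §3.2]. An element $(\lambda,f)\in GT(K)$ raises the full twist to the power $\lambda$. If it acts trivially, then $\lambda=1$. By (8) and part 2 we then have $\Phi\cdot f=\Phi$, so $f=1$. ∎

## 5. The Artin representation

Give $T$ the zero framing, and write
$$\tau z=\operatorname{lk}(T)\,|xy|+G,$$
where $G$ is a series of trees of degree at least $3$. Equation (2) and Theorem D give the basic constraint:
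$$\text{if }\ \Phi'\ne\Phi\ \text{ and }\ Z_{\Phi'}(T)=Z_\Phi(T),\quad\text{then }\ G\in KH.\tag{9}$$

Let $\pi$ be the group of the exterior of $T$. Let $F_2=\langle X,Y\rangle$ be the group of the twice punctured disc, with meridians $X,Y$ and boundary loop $XY$. By Stallings' theorem, the top and bottom inclusions $i_0,i_1:F_2\to\pi$ induce isomorphisms on all lower central quotients. The automorphism $\operatorname{Art}(T)=i_0^{-1}i_1$ of the pronilpotent completion carries the same information as the Milnor invariants of $T$.

Let $\mathfrak f$ be the completed free Lie algebra on $x,y$. The next lemma is a form of the theorem of Habegger and Masbaum [HM]. We include a proof in our notation.

**Lemma 5.** *There is a homomorphism $\theta:F_2\to\exp\mathfrak f$, depending only on $\Phi$, such that $\theta(X)$ is conjugate to $e^x$, $\theta(Y)$ is conjugate to $e^y$, and $\theta(XY)=e^{x+y}$. On Malcev completions, $\theta\operatorname{Art}(T)\theta^{-1}=\exp(u_{\tau z})$.*

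*Proof.* Let $\mathcal Q$ be $\tau\mathcal P(3)$ modulo words containing $x_3$ at least twice. Identifying $a\in\mathfrak f$ with $|x_3a|$ gives $\mathcal Q=\mathfrak f\rtimes\tau\mathcal P(2)$, where $F$ acts by $u_F$. The algebra map $\mathcal A(3)\to\widehat U(\mathcal Q)$ kills every diagram in which some component has at least two legs on strand $3$. This follows by induction on the number of components: use STU to move that component above the others, and note that the correction terms have the same property.

Represent $v\in\pi$ by a third strand, with bracketing $((12)3)$. Let $\mathcal Z(v)\in\widehat U(\mathcal Q)$ be the image of the Kontsevich invariant of the resulting 3-component string link. A self-crossing change of strand $3$ contributes only diagrams with a chord from that strand to itself. So $\mathcal Z(v)$ is well defined.

For the trivial string link, $\mathcal Z$ is a homomorphism $\theta:F_2\to\exp\mathfrak f$. The invariants of the braids $X$ and $Y$ are conjugate to $e^{t_{13}}$ and $e^{t_{23}}$, and that of $XY$ is $e^{t_{13}+t_{23}}$ by the hexagon equation. Since each $\exp u_F$ preserves the conjugacy classes of $x$ and $y$, the map $\theta$ has the stated values. In particular, it induces an isomorphism from the Malcev completion of $F_2$ over $K$.

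For general $T$, we have $\mathcal Z(i_0v)=\theta(v)e^{\tau z}$ and $\mathcal Z(i_1v')=e^{\tau z}\theta(v')$. The group $\pi$ is generated by meridians. So the $m$-th power of its augmentation ideal is spanned by resolutions of singular string links with $m$ double points, and $\mathcal Z$ sends it to degrees $\geq m$. If $i_0v\equiv i_1v'$ modulo the $m$-th lower central subgroup, it follows that $\theta(v)\equiv e^{\tau z}\theta(v')e^{-\tau z}$ below degree $m$. Let $m\to\infty$. ∎

**Proof of Theorem B(2).** Suppose $T$ is not separating. By (9), $\tau z$ is symmetric for some $\Phi$. Since $t_{12}$ is central, $Z_\Phi(\sigma T\sigma^{-1})=Z_\Phi(T)^{21}$. Lemma 5 then gives $\operatorname{Art}(\sigma T\sigma^{-1})=\operatorname{Art}(T)$. ∎

**Proof of Theorem B(3).** By Lemma 5, $G\ne0$. By (8), the stabilizer of $T$ in $GT_1$ is isomorphic to that of $Z_\Phi(T)$ in $GRT_1$. Let $\psi\ne0$ lie in the Lie algebra of the latter, and put $\Phi'=\exp(\psi)\cdot\Phi$. The lowest term of $\Phi'-\Phi$ is the lowest term of $\psi$. By (9), $H$ is a multiple of $G$. So by Lemma 1 this lowest term lies on a line that does not depend on $\psi$. A vector space of series whose non-zero elements all have proportional lowest terms has dimension at most $1$. ∎

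### The Gassner determinant

The Gassner matrix of $T$ is the abelianized Fox Jacobian of $\operatorname{Art}(T)$, with $X\mapsto s$ and $Y\mapsto t$; see [KLW]. Its entries are rational functions, regular at $s=t=1$. Indeed, the Wirtinger relations give a linear system over $\mathbb Z[s^{\pm1},t^{\pm1}]$ for the Fox derivatives of all arcs, and this system is invertible at $s=t=1$. Also $\gamma_T(1,1)=1$.

Define a linear map on series of non-empty cyclic words in $x_1,\dots,x_n$ by
$$\operatorname{ev}|x_{i_1}\cdots x_{i_m}|=\prod_{r\in\mathbb Z/m}\big(\lambda_{i_r}+\mu\,\delta_{i_r,i_{r+1}}\big)\in K[\lambda_1,\dots,\lambda_n,\mu].$$

**Lemma 6.** *If $\operatorname{lk}(T)=0$, then $\log\gamma_T(e^{\lambda_1},e^{\lambda_2})=\partial_\mu\operatorname{ev}(G)\big|_{\mu=0}$.*

*Proof.* Let $I$ be the augmentation ideal of $K\langle\!\langle x,y\rangle\!\rangle$, and let $I'$ be the kernel of the abelianization $x_i\mapsto\lambda_i$. The module $I/I'I$ is free over $K[[\lambda_1,\lambda_2]]$ with basis $x,y$. The derivation $u_G$ acts linearly on it. By Lemma 5, the Gassner matrix is the matrix of $\exp u_G$ in the basis $\theta(X)-1$, $\theta(Y)-1$. So $\log\gamma_T$ is the trace of $u_G$.

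Since $\partial_iG\in I'$, we have $u_G(x_i)\equiv x_i\,\partial_iG$. A cyclic word of $G$ therefore contributes one term to the trace for each pair of equal adjacent letters. That term is the commutative monomial with one letter of the pair removed. Their sum is $\partial_\mu\operatorname{ev}$ at $\mu=0$. ∎

**Examples.** If $\operatorname{lk}(T)=0$ and $\mu(1122)\ne0$, then $G$ starts with a non-zero multiple of $J$, by Lemma 5. Since $\operatorname{ev}J=\lambda_1\lambda_2\mu(\lambda_1+\lambda_2+\mu)$, Lemma 6 shows that $\gamma_T$ is not a power of $st$.

Next let $W$ be obtained by closing the third strand of $\sigma_2\sigma_1^{-1}\sigma_2$. Here the crossing $\sigma_i$ transforms adjacent meridians by $(a,b)\mapsto(aba^{-1},a)$. Label the top of the braid by $X,Y,V$. The bottom meridians of $W$ are $X'=YVY^{-1}$ and $Y'=VYV^{-1}$, and the remaining relation is $X=X'VX'^{-1}$. Abelianized Fox calculus gives
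$$dX'=t\,dV+(1-s)\,dY,\qquad dY'=(1-t)\,dV+s\,dY,$$
$$dX=(s+t-st)\,dV+(1-s)^2\,dY.$$
Hence
$$\gamma_W=\frac{dX'\wedge dY'}{dX\wedge dY}=\frac{s+t-1}{s+t-st},$$
which is not a power of $st$.

## 6. Proof of Theorem B(1)

We first compute twistors on $\mathfrak{sl}_2$. We then show that a string link can give the same answer only if its Gassner determinant is trivial.

### 6.1. Twistors on $\mathfrak{sl}_2$

**Lemma 7.** *The map $\operatorname{ev}$ vanishes on necklace brackets.*

*Proof.* Let $M$ be the $n\times n$ matrix with entries $\lambda_i+\mu\delta_{ij}$, and put $\xi_i=E_{ii}M$. Then $\operatorname{ev}F=\operatorname{tr}F(\xi_1,\dots,\xi_n)$.

Let $F$ be a polynomial. Over the dual numbers, put $\xi_i'=\xi_i+\varepsilon[\xi_i,(\partial_iF)(\xi)]$. Then $\sum\xi_i'=M$, and $\xi_i'$ is conjugate to $\xi_i$. So $\xi'_i=v_iw_i$ for a column $v_i$ and a row $w_i$, where $w_iv_i=\lambda_i+\mu$ and $v_i$ is the $i$-th basis vector modulo $\varepsilon$.

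The matrix $V$ with columns $v_i$ is invertible, and $(w_iv_j)_{ij}=V^{-1}MV$. As $M-\mu$ is a column times a row, we get $w_iv_j=p_iq_j+\mu\delta_{ij}$ with $p_iq_i=\lambda_i$. Therefore
$$\operatorname{tr}(\xi'_{i_1}\cdots\xi'_{i_m})=\prod_r\big(p_{i_r}q_{i_{r+1}}+\mu\delta_{i_r,i_{r+1}}\big)=\operatorname{ev}|x_{i_1}\cdots x_{i_m}|.$$
The coefficient of $\varepsilon$ gives $\operatorname{ev}\circ u_F=0$. ∎

Let $\xi,\eta$ be traceless $2\times2$ matrices such that $\xi$, $\eta$, $\xi+\eta$ have eigenvalues $\pm a$, $\pm b$, $\pm c$. The trace of any word in $\xi,\eta$ is a polynomial in $a^2,b^2,c^2$. For $F\in\mathcal C_2$, write $h_F(a,b,c)=\operatorname{tr}F(\xi,\eta)$.

**Lemma 8.** *For $H$ as in §2.3, there is an even series $\Pi\in v^4K[[v^2]]$ such that*
$$h_H=\sum_{\pm,\pm}\Pi(a\pm b\pm c)-\Pi(2a)-\Pi(2b)-\Pi(2c).\tag{10}$$

*Proof.* Write $\operatorname{ev}H=f(\lambda_1,\lambda_2)$, suppressing $\mu$. Every word of $H$ contains both letters. A maximal run of $m$ letters $x_i$ contributes the factor $\lambda_i(\lambda_i+\mu)^{m-1}$ to $\operatorname{ev}$. Summing over the colourings of a run by $1$ and $2$ gives the same expression with $\lambda_1+\lambda_2$ in place of $\lambda_i$. So $\operatorname{ev}H(x_1+x_2,x_3)=f(\lambda_1+\lambda_2,\lambda_3)$, and similarly for the other doubling.

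Apply $\operatorname{ev}\circ\tau\circ\log$ to the twisting equation. Both $\log\Phi$ and $\log\Phi'$ are sums of brackets, so Lemma 7 gives
$$f(\lambda_2,\lambda_3)+f(\lambda_1,\lambda_2+\lambda_3)=f(\lambda_1+\lambda_2,\lambda_3)+f(\lambda_1,\lambda_2).$$
Differentiate in $\lambda_1$ and $\lambda_3$, and set $\lambda_3=0$. This shows that $\partial_{\lambda_1}\partial_{\lambda_2}f$ depends only on $\lambda_1+\lambda_2$ and $\mu$.

Take $n=2$ in the proof of Lemma 7. By translation invariance we may replace $\xi_1,\xi_2$ by their traceless parts. Hence $f=h_H(a,b,c)$ with
$$2a=\lambda_1+\mu,\qquad 2b=\lambda_2+\mu,\qquad 2c=\lambda_1+\lambda_2.\tag{11}$$
So $h_H$ is killed by
$$(\partial_a+\partial_c)(\partial_b+\partial_c)(\partial_a-\partial_b)=\partial_a(\partial_c^2-\partial_b^2)+\partial_b(\partial_a^2-\partial_c^2)+\partial_c(\partial_a^2-\partial_b^2).$$
As $h_H$ is even in each variable, each of the three summands kills it.

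Write its part of even degree $m\ge4$ as $\sum h_{ijk}\,a^ib^jc^k/(i!\,j!\,k!)$, with $i,j,k$ even. The first of the three equations says that $h_{ijk}$ depends only on $i$ when $i>0$. The other two say the same for $j$ and $k$. Hence every $h_{ijk}$ with at least two positive indices equals $h_{2,2,m-4}$.

Subtract a suitable multiple of the right side of (10) for $\Pi=v^m$. What remains is a linear combination of $a^m,b^m,c^m$. It vanishes when $c=a+b$: the right side of (10) does so by inspection, and $h_H$ does so because $H$ vanishes on commuting matrices. So the remainder is zero. ∎

### 6.2. A rational function

Suppose that $T$ is not separating. Multiplying $T$ by a full twist multiplies $Z_\Phi(T)$ by a factor independent of $\Phi$, and multiplies $\gamma_T$ by $(st)^{\pm1}$. So we may assume $\operatorname{lk}(T)=0$. We will prove that $\gamma_T=1$.

By (9), $h:=h_G$ has the form (10) for some $\Pi$. Put $p=\Pi'$, an odd series. Lemma 6 and (11) give
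$$\log\gamma_T(e^{\lambda_1},e^{\lambda_2})=p(\lambda_1+\lambda_2)-p(\lambda_1)-p(\lambda_2).$$
Define $q$ by $q(e^v)=p'(v)$. Then $q(1)=0$, and
$$t\,\partial_t\log\gamma_T(s,t)=q(st)-q(t).$$
Setting $t=1$ shows that $q\in\mathbb Q(s)$.

Treat $s$ as an indeterminate. The form $(q(st)-q(t))\,dt/t$ is a logarithmic differential, so it has simple poles with integer residues. The poles of $q(st)$ and $q(t)$ cannot cancel, even at $0$ or $\infty$. Hence
$$q(t)\frac{dt}t=\kappa\frac{dt}t+\sum_{r\in\overline{\mathbb Q}\setminus\{0,1\}}n_r\frac{dt}{t-r},\qquad n_r\in\mathbb Z .$$
Thus $e^{p(v)}=e^{\kappa v}R(e^v)$, where $R(t)=\prod_r\big(\frac{t-r}{1-r}\big)^{n_r}$.

The integers $n_r$ are constant on Galois orbits, so $R\in\mathbb Q(t)$. Since $q(1/t)=q(t)$, we also have $n_{1/r}=-n_r$. It now suffices to prove:

**Claim.** *If $n_r\ne0$, then $r$ is a root of unity.*

Indeed, a root of unity is Galois conjugate to its inverse, so the Claim forces all $n_r$ to vanish. Then $q$ is constant, hence zero, and $\gamma_T=1$.

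### 6.3. Proof of the Claim

**A representation.** Let $\mathcal O=K[[a,b,c]]$. Let $\xi,\eta$ be the traceless parts of the matrices $\xi_1,\xi_2$ used in (11), and put $\zeta=\xi+\eta$. Their entries are linear in $a,b,c$. So $x\mapsto\xi$, $y\mapsto\eta$ defines a homomorphism $\rho:K\langle\!\langle x,y\rangle\!\rangle\to M_2(\mathcal O)$.

Write $h_a,h_b,h_c$ for the partial derivatives of $h$. Put $\phi_1=h_a/2a$, $\phi_2=h_b/2b$ and $\phi_3=h_c/2c$. These lie in $\mathcal O$. The cyclic derivatives of $G$ are Lie series, so their values are traceless. They are the gradients of $h$ for the trace form. Since $a^2=\frac12\operatorname{tr}\xi^2$, and similarly for $b$ and $c$, we get
$$\rho(\partial_xG)=\phi_1\xi+\phi_3\zeta,\qquad\rho(\partial_yG)=\phi_2\eta+\phi_3\zeta.$$
It follows that $\rho(u_Gv)=[\rho(v),\phi_3\zeta]$ for all $v$. With $g_\varepsilon=\exp(\varepsilon u_G)$ and $C_\varepsilon=\exp(\varepsilon\phi_3\zeta)$, this gives $\rho(g_\varepsilon v)=C_\varepsilon^{-1}\rho(v)C_\varepsilon$.

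Let $\mathcal G=\exp\mathfrak f\rtimes\langle\nu\rangle$, where $\nu^{-1}v\nu=g_1(v)$. Setting $\rho(\nu)=C_1$ gives a representation $\rho:\mathcal G\to SL_2(\mathcal O)$.

Let $U_\varepsilon\in\exp[\mathfrak f,\mathfrak f]$ solve $\frac{d}{d\varepsilon}U_\varepsilon=U_\varepsilon\,g_\varepsilon(\partial_xG)$ with $U_0=1$. Differentiating in $\varepsilon$ verifies that
$$g_\varepsilon(x)=U_\varepsilon^{-1}xU_\varepsilon,\qquad\rho(U_\varepsilon)=\exp(\varepsilon\phi_1\xi)\,C_\varepsilon.$$
So $U_1\nu^{-1}$ commutes with $e^x$, and $\rho(U_1\nu^{-1})=e^{\phi_1\xi}$.

**A 3-manifold.** Glue the top of the exterior of $T$ to its bottom. The result is a compact oriented 3-manifold $M_T$ bounded by three tori. Its group is generated by $\pi$ and an element $\nu$, subject to $\nu^{-1}i_0(v)\nu=i_1(v)$. By Lemma 5, $\theta i_0^{-1}$ extends to a homomorphism $\pi_1M_T\to\mathcal G$ with $\nu\mapsto\nu$.

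The group of the first torus has a basis $(m,l)$, where $m$ is conjugate to $X$ and $l$ has exponent $-1$ in $\nu$. The centralizer of $e^x$ in $\exp\mathfrak f$ is $e^{Kx}$. So after conjugation in $\mathcal G$, this basis maps to $(e^x,\,e^{jx}U_1\nu^{-1})$ for some $j\in K$. The natural map $\mathcal G\to K^2\times\mathbb Z$ kills $U_1$ and sends $\pi_1M_T$ into $\mathbb Z^3$. Hence $j\in\mathbb Z$, and changing the basis makes $j=0$.

The second torus is treated in the same way. The third has the basis $(XY,\nu)$. So, up to conjugation, $\rho$ sends bases of the three tori to
$$(e^\xi,e^{\phi_1\xi}),\qquad(e^\eta,e^{\phi_2\eta}),\qquad(e^\zeta,e^{\phi_3\zeta}).$$
Each pair is diagonalizable over the fraction field $k$ of $\mathcal O$. The eigenvalues on a common eigenvector are $(e^a,e^{h_a/2})$, $(e^b,e^{h_b/2})$ and $(e^c,e^{h_c/2})$ respectively.

**A relation in $K_2$.** In this paragraph braces denote Steinberg symbols, written additively. We use three standard facts [Mi, §§5, 8, 11], [We, §III.6].

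* We have $H_2(SL(k),\mathbb Z)=K_2(k)$. The torus class of the commuting pair $\operatorname{diag}(u,u^{-1})$, $\operatorname{diag}(v,v^{-1})$ is $\pm2\{u,v\}$.
* For every field extension, the kernel of the induced map on $K_2$ is torsion.
* A discrete valuation gives a homomorphism, the tame symbol, from $K_2$ to the multiplicative group of the residue field. For a unit $u$, it sends $\{u,v\}$ to $\bar u^{\operatorname{ord}v}$.

The three boundary tori sum to zero in $H_2(M_T)$. Put $(\alpha_1,\alpha_2,\alpha_3)=(e^a,e^b,e^c)$. Then, for some choice of signs,
$$\pm\{\alpha_1,e^{h_a}\}\pm\{\alpha_2,e^{h_b}\}\pm\{\alpha_3,e^{h_c}\}=0\quad\text{in }K_2(k).\tag{12}$$
By (10), $h_a=\sum p(a\pm b\pm c)-2p(2a)$. The factors $e^{\kappa v}$ cancel, and we get
$$e^{h_a}=R(\alpha_1^2)^{-2}\prod_{\pm,\pm}R(\alpha_1\alpha_2^{\pm1}\alpha_3^{\pm1}).$$
The formulas for $e^{h_b}$ and $e^{h_c}$ follow by symmetry. The $\alpha_i$ are algebraically independent over $\mathbb Q$. The left side of (12) thus defines a torsion element of $K_2(\mathbb Q(\alpha_1,\alpha_2,\alpha_3))$, and hence of $K_2(\overline{\mathbb Q}(\alpha_1,\alpha_2,\alpha_3))$.

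Take its tame symbol along the divisor $\alpha_1\alpha_2\alpha_3=r$. Each of $e^{h_a},e^{h_b},e^{h_c}$ has order $n_r$ there. So $(\alpha_1^{\pm1}\alpha_2^{\pm1}\alpha_3^{\pm1})^{n_r}$, with the signs of (12), restricts to a root of unity on the divisor. If $n_r\ne0$, the three signs must agree, since otherwise this function is not constant. Then $r$ is a root of unity. This proves the Claim and Theorem B(1). ∎

## 7. Proof of Corollary C

Regard $\Gamma=GRT_1$ as a prounipotent group scheme over $\mathbb Q$. Fix a rational associator $\Phi_0$. The map $g\mapsto g\cdot\Phi_0$ identifies $\Gamma$ with the scheme of associators [Dr].

The group $\Gamma$ acts algebraically on the finite-dimensional space $\mathcal A(2)/(\deg>m)$. Let $\Gamma_m$ be the stabilizer of the class of $Z_{\Phi_0}(T)$. Orbits of unipotent groups on affine varieties are closed, by the Kostant–Rosenlicht theorem. In characteristic $0$, the orbit map is therefore a closed immersion of $\Gamma/\Gamma_m$. By (8), the coefficients of $Z_\Phi(T)$ in degrees $\le m$, viewed as functions of $\Phi$, generate $\mathbb Q[\Gamma/\Gamma_m]$.

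Since $T$ is separating, the prounipotent group $\bigcap_m\Gamma_m$ has no non-trivial rational point, so it is trivial. Hence the increasing union of the ideals of the $\Gamma_m$ is the augmentation ideal of $\mathbb Q[\Gamma]$.

A given coefficient of $\Phi$ is a function on some finite-dimensional quotient $\Gamma/\Gamma'$. The ideal of $\Gamma'$ is finitely generated, so it lies in the ideal of some $\Gamma_m$. Then $\Gamma_m\subset\Gamma'$, and the coefficient lies in $\mathbb Q[\Gamma/\Gamma_m]$. This proves the first assertion.

Conversely, the coefficients of $Z_\Phi(T)$ are rational polynomials in those of $\Phi$. The coefficients of $\Phi_{KZ}$ are rational linear combinations of normalized multiple zeta values, and each such value occurs as a coefficient up to sign [LM, Fu]. This proves the second assertion. ∎

## References

* [AKKN] A. Alekseev, N. Kawazumi, Y. Kuno, F. Naef, *Goldman–Turaev formality implies Kashiwara–Vergne*, arXiv:1812.01159.
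* [AT] A. Alekseev, C. Torossian, *The Kashiwara–Vergne conjecture and Drinfeld's associators*, Ann. of Math. 175 (2012).
* [BN] D. Bar-Natan, *Vassiliev homotopy string link invariants*, J. Knot Theory Ramifications 4 (1995).
* [Be] G. Bergman, *Centralizers in free associative algebras*, Trans. Amer. Math. Soc. 137 (1969).
* [CCGLS] D. Cooper, M. Culler, H. Gillet, D. Long, P. Shalen, *Plane curves associated to character varieties of 3-manifolds*, Invent. Math. 118 (1994).
* [Dr] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and on a group that is closely connected with* $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, Leningrad Math. J. 2 (1991).
* [DK] S. Duzhin, M. Karev, *Detecting the orientation of long links by finite type invariants*, arXiv:math/0507015.
* [Fu] H. Furusho, *Galois action on knots II: Proalgebraic string links and knots*, arXiv:1405.4575.
* [HM] N. Habegger, G. Masbaum, *The Kontsevich integral and Milnor's invariants*, Topology 39 (2000).
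* [KLW] P. Kirk, C. Livingston, Z. Wang, *The Gassner representation for string links*, arXiv:math/9806035.
* [KN] H. Kodani, Y. Nozaki, *The Kontsevich invariant and the action of the Grothendieck–Teichmüller group on 2-component string links*, arXiv:2512.19132.
* [LM] T. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996).
* [MY] J.-B. Meilhan, A. Yasuhara, *Abelian quotients of the string link monoid*, arXiv:1301.3001.
* [Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Ann. of Math. Studies 72, 1971.
* [We] C. Weibel, *The K-book*, Grad. Stud. Math. 145, 2013.
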